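# Multipliers and the Smooth Classification of Solenoidal Attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the multipliers of the periodic orbits determine the attractor of an infinitely renormalizable $C^\infty$ $S$-unimodal map up to $C^\infty$ conjugacy, provided that the map satisfies a Diophantine condition. The critical exponent may be any real number greater than one. Apart from a restriction on period doublings, the condition is also necessary. For bounded combinatorics, under the same restriction, the asymptotics of the multipliers form a complete smooth invariant. In finite smoothness there is a loss of derivatives.

## 1. Introduction

For $3\le r\le\infty$ let $\mathcal U^r$ consist of the maps
$$f=\phi\circ q_t,\qquad q_t(x)=-2t|x|^\alpha+2t-1,$$
where $t\in(0,1]$, $\alpha>1$, $\phi$ is an increasing $C^r$ diffeomorphism of $[-1,1]$, and $f$ has negative Schwarzian derivative outside $0$. Two such maps $f,g$, conjugate by a homeomorphism $h$, have the *same multipliers* if $Dg^k(h(x))=Df^k(x)$ whenever $f^k(x)=x$.

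Martens and de Melo [MM] showed that $h$ is then $C^2$ on the attractor, if the attractor is a cycle of intervals. They conjectured that in this case it is as smooth as the maps. We study the same question for infinitely renormalizable maps. Their attractor $A_f=\omega(0)$ is a solenoidal Cantor set. It contains no periodic point, and the dynamics on it has no expansion with which to spread smoothness.

Let $J_n=[-s_n,s_n]$ be the successive restrictive intervals of $f$, let $q_n$ be their periods, and put $a_n=q_{n+1}/q_n$. The *cycle of level $n$* consists of $J_n$ and its $q_n-1$ diffeomorphic pullbacks containing $f(0),\dots,f^{q_n-1}(0)$. Let $m_n$ be the length of the shortest of these intervals, and let $n^*$ be the first $k\ge n$ with $a_k\ge3$. We call $f$ *Diophantine* if there is $M$ such that, for all large $n$:

- **(D1)** $m_n\ge s_n^M$;
- **(D2)** if $a_n=2$, then $n^*<\infty$ and $s_{n^*+1}\ge s_n^M$.

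Both conditions hold when $a_0+\dots+a_n=O(n)$ and $n^*=O(n)$ (see Section 2). This includes every periodic combinatorial type except period doubling, and many unbounded types. We say that $h|A_f$ *is a $C^\sigma$ diffeomorphism* if it is the restriction of one.

**Theorem 1.** *Let $f,g\in\mathcal U^\infty$ be infinitely renormalizable and conjugate by $h$, and let $f$ be Diophantine. If $f$ and $g$ have the same multipliers, then their critical exponents agree and $h|A_f$ is a $C^\infty$ diffeomorphism.*

The *level* of a periodic orbit is the largest $n$ for which it meets $\operatorname{int}J_n$. Write $\chi$ for the Lyapunov exponent, and let
$$d_n=\sup\{|\chi_f(x)-\chi_g(h(x))| : x \text{ periodic of level } n\}.$$

**Theorem 2.** *Let $f,g\in\mathcal U^\infty$ be infinitely renormalizable and conjugate by $h$, with $\sup a_n<\infty$ and $n^*=O(n)$. Then $h|A_f$ is a $C^\infty$ diffeomorphism if and only if $d_n^{1/n}\to0$.*

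**Theorem 3.** *Let $f\in\mathcal U^\infty$ be infinitely renormalizable.*

1. *If (D1) fails, there is $g\in\mathcal U^\infty$, conjugate to $f$ and with the same multipliers, such that $h|A_f$ is not a $C^{1+\beta}$ diffeomorphism for any $\beta>0$.*
2. *For every integer $r\ge3$ there is $g\in\mathcal U^r$, conjugate to $f$ and with the same multipliers, such that $h|A_f$ is not $C^\sigma$ for any $\sigma>1+(r-1)/\alpha$.*

Thus the solenoidal analogue of the conjecture in [MM] is false for every finite $r\ge3$. For $r=\infty$, among maps satisfying (D2), it holds exactly under (D1). This resembles the Herman–Yoccoz theory of circle diffeomorphisms [Y]. Condition (D1) can fail: quadratic maps with essentially bounded combinatorics have $s_n\ge c^n$ [LY], while $m_n\le 2/q_n$ and $q_n$ may grow arbitrarily fast.

Rigidity under equality of multipliers goes back to Shub and Sullivan [SS]. For maps with critical points see [L], [MM], [LS] and [APP]. For solenoids of bounded type with a quadratic critical point, renormalization theory gives a $C^{1+\beta}$ conjugacy with no hypothesis on multipliers [S1], [Mc], [MP]; see [GY] for exponents near even integers. We know of no earlier classification of solenoidal attractors up to $C^\infty$ conjugacy. Our proof does not use convergence of renormalization.

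The idea is that the multipliers determine $h$ on an expanding Cantor set at each level with $a_n\ge3$. The renormalizations are analytic up to errors smaller than every power of $s_n$. Hence identities on that Cantor set propagate into its gaps, where the next level lies. We borrow the closing argument of Livšic [Li], the matching of distortion functions (compare [S2], [GR]), and the use of Poincaré neighbourhoods for smooth maps (compare [S1], [FM]).

A doubling level carries no such Cantor set. The Feigenbaum combinatorics is therefore not covered, and the following remains open.

**Question.** *Does Theorem 1 hold without (D2)?*

The known results that we use are stated in the Appendix as (A1)–(A6).

## 2. Entry Domains

Throughout, $n$ is large. The constants $C,c>0$ and $\theta<1$ depend only on the maps. A quantity is *definite* if it is at least $c$.

An *entry domain* of $J_n$ is the closure of a component of $\bigcup_{k\ge0}f^{-k}(\operatorname{int}J_n)$. The intervals of the cycle are entry domains. For an entry domain $U$, let $\psi_U:J_n\to U$ be the inverse of the first entry map. By (A1) and (A2) it extends to $(1+\tau)J_n$, with bounded distortion on $(1+\tau/2)J_n$.

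The *coordinate of level $n$* is $\pm x/s_n$, with the sign chosen so that $F=f^{q_n}:[-1,1]\to[-1,1]$ has a maximum at $0$. Then
$$F(x)=\Phi(|x|^\alpha),$$
where $\Phi$ is defined on a fixed neighbourhood of $[0,1]$ and $c\le-D\Phi\le C$. In this coordinate we write
$$a=a_n,\qquad v_1=F(0),\qquad v_2=F^2(0),\qquad I=[-v_1,v_1],\qquad J=J_{n+1}=[-b,b].$$
Let $p>0$ be the interior fixed point of $F$, and let $\psi=(F|[0,1])^{-1}$. Let $K\subset[-1,1]$ be the set of points whose orbits avoid $\operatorname{int}J$. It is symmetric and totally invariant. Put $\Lambda=K\cap[v_2,v_1]$.

The level is *primitive* if $a\ge3$, and then $v_2<-p$. If $a=2$, then $b=p$.

**Proposition 2.1.**

1. *The numbers $p$, $v_1-p$ and $-v_2$ are definite. Moreover $b\ge C^{-a}$ and $1-v_1\ge cb^\alpha$.*
2. *The entry domains of $J$ in $[-1,1]$ have length at most $Cb$. In the original coordinate, the entry domains of $J_n$ have length at most $Cs_n^\gamma$, for some $\gamma>0$.*

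*At a primitive level the following also hold.*

3. *There is a point $w<0$ of period two with $\max\{c,(1+c)b\}\le|w|\le p-c$. The interval $B=[w,F(w)]$ contains $[-c,p+c]$ and has definite distance to $v_1$ and $v_2$.*
4. *Let $U$ be an entry domain of $J_{n+1}$ and let $0<t\le c|U|$. On each side of $U$, at distance between $t$ and $Ct$ from $U$, there is a point whose orbit avoids $\operatorname{int}J_{n+1}$.*

*Proof.* 1) We have $1\le|DF(p)|\le Cp^{\alpha-1}$, $v_1-p\ge cp^\alpha$ and $1\le|DF^a(b)|\le C^ab^{\alpha-1}$. If $a=2$, then $-v_2$ is $p$ times the number $v_1$ of the next level. Otherwise $-v_2>p$.

The entry domain $U\ni v_1$ has length at least $cb^\alpha$. The interval $\psi_U((1+c)J)$ does not contain $1$, because $1$ maps to the fixed point $-1$ and $b\le p\le1-c$. This bounds $1-v_1$.

2) Let $N_0=(-p,p)\supset N_1\supset\cdots$ be the principal nest. Let $U_k$ be the entry domain of $N_k$ containing a given entry domain $U$ of $J$. By (A3), the entry map $U_{k+1}\to N_{k+1}$ extends to a diffeomorphism from a subinterval of $U_k$ onto $N_k$. Its inverse does not increase hyperbolic length. Among subintervals of given hyperbolic length, the centred one is the longest. Hence $|U_{k+1}|/|U_k|\le|N_{k+1}|/|N_k|$, and so $|U|\le2b/p$.

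Also, $U$ misses $(-1,-p)$ or $(p,1)$. By bounded distortion, an entry domain of $J_{n+1}$ therefore occupies a fraction at most $\min\{Cb,\theta\}\le b^\gamma$ of the entry domain of $J_n$ containing it. Multiply over the levels.

3) The map $F^2$ decreases from $p$ to $v_2$ on $[-p,0]$, so it has a fixed point $w$ there. This point is repelling, so $|w|\ge c$. Since $F^2(-p)-F^2(w)\ge p$, also $p-|w|\ge c$. The assertions about $B$ follow.

The point $w$ is not in $J$, because $F^2(J)\cap J=\emptyset$. On a collar $b<|x|\le(1+c)b$ the map $F^a$ strictly increases $|x|-b$, since otherwise there would be a non-repelling periodic point. It does so by a bounded factor. If $|w|/b$ were too close to $1$, we would get $|w|<|F^a(w)|<|F^{2a}(w)|=|w|$.

4) By (A3), $b$ is accumulated by points of $K$. Iterate them under $F^a$ in the collar and use symmetry. This proves the assertion for $U=J$. Now pull back by $\psi_U$. ∎ (Proposition 2.1)

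We record three consequences.

First, $s_n\le C\theta^n$. The entry map of a cycle interval of level $n$ is composed of fewer than $a_k$ return maps of each level $k<n$, and these have bounded derivative. With item 1 this gives $s_n,m_n\ge C^{-(a_0+\dots+a_{n-1})}$. The sufficient condition for (D1) and (D2) in the Introduction follows.

Second, at a primitive level item 4 shows that distinct entry domains $U,U'$ of $J_{n+1}$ satisfy
$$\operatorname{dist}(U,U')\ge c\min\{|U|,|U'|\}.\tag{2.1}$$
It also shows that $K$ is uniformly perfect. Indeed, suppose $x\in K$ and $K$ misses $\{t<|y-x|<Rt\}$, where $Rt\le1$. Then an entry domain of length at least $(R-1)t$ ends within $t$ of $x$, which contradicts item 4 for large $R$. By (A5), for fixed small $\rho>0$,
$$\operatorname{cap}\big(K\cap[b,(1+\rho)b]\big)\ge c\rho b.\tag{2.2}$$

Third, $\psi$ maps $(v_2,v_1)$ onto $(0,v_1)$. So it contracts the hyperbolic metric of $(v_2,v_1)$, uniformly on balls of bounded radius about $p$. Put $\mu=D\psi(p)$. The *Koenigs coordinate* $\kappa$ on $(v_2,v_1)$ is given by
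$$\kappa(p)=0,\qquad \log D\kappa=\sum_{k\ge0}\log\frac{D\psi\circ\psi^k}{\mu}.\tag{2.3}$$
It satisfies $\kappa\circ\psi=\mu\kappa$. On such balls it is bounded in every $C^k$, and $D\kappa\ge c$. Note also that $\psi(B)\subset B$.

## 3. Almost Analytic Maps

Consider families of objects, each with a small scale $\varepsilon$. A quantity is *negligible*, written $O(\varepsilon^\infty)$, if it is $O(\varepsilon^N)$ for every $N$, uniformly in the family. We write $u\approx u'$ if $\sup|u-u'|$ is negligible.

**Definition 3.1.** A family of real functions on intervals is *$\varepsilon$-analytic* if, after the domains are rescaled to $[-1,1]$:

1. it is bounded in every $C^k$;
2. each member $u$ satisfies $u\approx\hat u$, where the functions $\hat u$ are real on $[-1,1]$, and holomorphic and uniformly bounded on a fixed complex neighbourhood of $[-1,1]$.

For diffeomorphisms we rescale the range too, and require the derivative to be bounded away from zero.

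It suffices to find approximations of order $O(\varepsilon^N)$ for each $N$, with a neighbourhood and a bound independent of $N$. One then takes the best approximation with that neighbourhood and bound. By interpolation (A6), all derivatives of $u-\hat u$ are negligible as well. It follows, after shrinking the neighbourhood, that the class is closed under sums, products, composition and inversion of diffeomorphisms.

**Proposition 3.2.** *The following are $s_n$-analytic: the maps $\psi_U$ on $(1+\tau/4)J_n$, for all entry domains $U$ of $J_n$; the maps $\Phi$ on a fixed neighbourhood of $[0,1]$; and the maps $\kappa$ on hyperbolic balls of fixed radius about $p$.*

We first give the two properties that make the notion useful.

**Lemma 3.3.** *The restriction of an $\varepsilon$-analytic diffeomorphism to a subinterval of relative length $t$ is $\varepsilon t$-analytic.*

*Proof.* If $t\ge\varepsilon$, restrict $\hat u$. Rescaling costs at most a factor $C/\varepsilon$, and $\varepsilon t\ge\varepsilon^2$.

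If $t<\varepsilon$, use the Taylor polynomial of degree $2N$. After rescaling, the error is $O(t^{2N})=O((\varepsilon t)^N)$. Once $t$ is small in terms of $N$, the polynomial has a bound independent of $N$ on a fixed disc. ∎ (Lemma 3.3)

**Lemma 3.4.** *Let $u$ be $\varepsilon$-analytic on $T$, and negligible on a compact subset of capacity at least $c|T|$. Then $u$ is negligible on $T$.*

*Proof.* Apply the two-constants theorem (A5) to $\hat u$. ∎ (Lemma 3.4)

*Proof of Proposition 3.2.* Let $T_0=(1+\tau/2)J_n$, and let $\psi_j:T_0\to T_j$ be the successive pullbacks leading to $\psi_U$. The $T_j$ are comparable in length to distinct entry domains. Hence
$$\sum|T_j|\le C,\qquad\max|T_j|\le Cs_n^\gamma .$$

*Bounds in $C^k$.* Rescale $T_0$ and put $y_j=q_t(0)-\phi^{-1}\circ\psi_j$. Then
$$S\psi_U=\sum_j\Big[(S\phi^{-1})\circ\psi_j\cdot(D\psi_j)^2+\tfrac12(1-\alpha^{-2})(Dy_j/y_j)^2\Big].$$
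By (A2), the functions $D^2\psi_j/D\psi_j$ are bounded, and each $|Dy_j/y_j|$ is bounded and varies by a bounded factor. In particular $\int S\psi_U\le C$. Hence $\sum_j\sup(Dy_j/y_j)^2\le C$.

If all rescaled $\psi_j$ are bounded in $C^{k+1}$, the formula now bounds $S\psi_U$ in $C^k$. This bounds the rescaled $\psi_U$ in $C^{k+3}$. Each $\psi_j$ is itself of the form $\psi_{U'}$, so induction gives all the bounds.

*Approximation.* Fix $N$. On $T_j$ replace $\phi^{-1}$ by its Taylor polynomial of degree $N+1$, corrected by an affine function so as to keep the values at the endpoints. Call the result $P_j$, and call the new composition $\hat\psi$.

In the hyperbolic metric of $\phi^{-1}(T_j)$, the maps $P_j$ and $\phi^{-1}$ are $O(|T_j|^{N+1})$ apart. The branches of $q_t^{-1}$ and $f^{-1}$ do not expand hyperbolic metrics. So the rescaled maps $\hat\psi$ and $\psi_U$ differ by $O(\sum|T_j|^{N+1})=O(s_n^{\gamma N})$.

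For $T=[x,y]$ and $\vartheta\le\pi/2$ consider the lens $\{|\arg\frac{z-x}{y-z}|<\vartheta\}$. By the Schwarz lemma, a branch of $q_t^{-1}$ maps it into the lens of the same angle over the image interval. The polynomial $P_j$ multiplies $\frac{z-x}{y-z}$ by
$$\frac{P_j(z)-P_j(x)}{z-x}\cdot\frac{y-z}{P_j(y)-P_j(z)}.$$
The argument of this factor is at most $C|\operatorname{Im}z|\le C|T_j|\vartheta$. Here $C$ is independent of $N$ once $n$ is large in terms of $N$. Altogether the angle grows by a factor at most $\prod(1+C|T_j|)\le C$. So $\hat\psi$ maps a lens of fixed angle over $T_0$ into the disc with diameter $\psi_U(T_0)$. This proves the assertion for $\psi_U$.

Up to affine maps, $\Phi$ is $\psi_U^{-1}\circ\phi$ on an interval of length comparable to $s_n^\alpha$, where $U\ni f(0)$. So $\Phi$ is $s_n$-analytic. The same then holds for $\psi$ at definite distance from $v_1$.

The holomorphic approximation of $\psi$ is again a uniform contraction of the ball. It attracts a fixed complex neighbourhood of the ball to its fixed point, so (2.3) defines its Koenigs coordinate there. The two series (2.3) have geometrically decreasing terms, and corresponding terms differ negligibly, uniformly in $k$. Hence their sums differ negligibly. ∎ (Proposition 3.2)

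## 4. The Conjugacy on One Level

Objects belonging to $g$ carry a tilde. In this section we assume one of the following.

- **(E)** The maps $f$ and $g$ have the same multipliers.
- **(S)** The $a_n$ are bounded and $d_n^{1/n}\to0$.

Let $n$ be a primitive level. We use the coordinates of level $n$ for both maps, and the scale $\varepsilon=s_{n+1}$. In either case $\delta=q_nd_n$ is negligible, and so $\mu\approx\tilde\mu$.

**Proposition 4.1.** *Suppose there are infinitely many primitive levels. Then $\alpha=\tilde\alpha$, and at each of them there is an odd function $H=H_n$ on $I$ with the following properties.*

1. *The restriction $H|J$ is an increasing $\varepsilon$-analytic diffeomorphism, $H(b)\approx\tilde b$, and $H\circ F^a\approx\tilde F^a\circ H$ on $J$.*
2. *For every entry domain $U\subset[-1,1]$ of $J$, we have $H\circ\psi_U\approx\tilde\psi_U\circ H$ on $J\cap\psi_U^{-1}(I)$.*
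3. *For every $N$ there are functions $H^{(N)}\approx H$ that are bounded in $C^N(I)$, uniformly in $n$.*
4. *Let $X$ be odd and bounded in $C^2[-1,1]$, with $DX\ge c$. If $X(1)-1$ and $X\circ F-\tilde F\circ X$ are $O(s_n^\infty)$, then $X-H=O(s_n^\infty)$ on $I$.*

The proof rests on four lemmas.

**Lemma 4.2.** *Let $p\in E\subset B$ with $\psi(E)\subset E$. Let $X:E\to(\tilde v_2,\tilde v_1)$ stay at definite distance from the endpoints. Suppose that $|X\circ\psi-\tilde\psi\circ X|\le\eta$ and $|\mu-\tilde\mu|\le\eta$. Suppose also that, within a definite distance of $p$, $X$ is $\eta$-close to a function of bounded $C^2$ norm. Then, for some constant $\lambda$,*
$$\tilde\kappa\circ X=\lambda\kappa+O(\sqrt\eta)\quad\text{on }E.$$

*Proof.* Since $\tilde\psi$ contracts, $X\circ\psi^k=\tilde\psi^k\circ X+O(\eta)$ uniformly in $k$, and $X(p)=\tilde p+O(\eta)$. Taylor's formula at $p$ gives
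$$\tilde\mu^k\,\tilde\kappa(X(x))=\tilde\kappa(X(\psi^kx))+O(\eta)=\lambda\mu^k\kappa(x)+O(\eta+\mu^{2k}).$$
Take $|\mu|^k$ comparable to $\sqrt\eta$, or let $k\to\infty$ if $\eta=0$. ∎ (Lemma 4.2)

On a Cantor set, equality of multipliers does not by itself control the gaps. We need some nonlinearity, and the critical point supplies it. Define
$$\Theta(x)=\log\Big|\frac{D\kappa(F^ax)\,DF^a(x)}{D\kappa(x)}\Big|.$$

In the next two lemmas the errors vanish in case (E). In that case the constants coming from the hyperbolicity of $\Lambda$ may depend on $n$. In case (S) they are uniform by (A4).

**Lemma 4.3.** *We have $\tilde\Theta\circ h\approx\Theta$ on $\Lambda$, with equality in case (E).*

*Proof.* The function $\varphi=\log|D\tilde F\circ h|-\log|DF|$ is Hölder on $\Lambda$. Its averages over periodic orbits are at most $\delta$ in absolute value. By (2.3),
$$u(x):=\log D\tilde\kappa(hx)-\log D\kappa(x)=-\sum_{j\ge1}\big(\varphi(\psi^jx)-\varphi(p)\big).$$

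Fix $x\in\Lambda$ and a large $k$. Since $F|\Lambda$ is a transitive subshift of finite type, there is a branch $\zeta$ of $F^{-l}$, with $l\le k+C$, that preserves $\Lambda$ and maps a fixed neighbourhood of $p$ to within $C\theta^k$ of $F(x)$. Let $\xi$ be the branch of $F^{-1}$ taking $F(x)$ to $x$.

The contractions $\psi^k\circ\xi\circ\zeta$ and $\psi^k\circ\zeta$ have fixed points in $\Lambda$ within $C\theta^k$ of $p$. The sums of $\varphi$ over these two periodic orbits are $O(k\delta)$. Subtract them. The parts along $\zeta$ cancel up to an exponentially small error, and we get
$$\varphi(x)+u(Fx)-u(x)=O(k\delta+\theta^k).$$
Choose $k$ with $\theta^k$ comparable to $\delta$, or let $k\to\infty$ if $\delta=0$. Finally, $\tilde\Theta(hx)-\Theta(x)$ is the sum of the left side over $x,Fx,\dots,F^{a-1}x$. ∎ (Lemma 4.3)

On $B$ define
$$L=\tilde\kappa^{-1}\circ(\lambda_0\kappa),\qquad \lambda_0=\tilde\kappa(\tilde w)/\kappa(w).$$
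This diffeomorphism is bounded in every $C^k$, and $DL\ge c$.

**Lemma 4.4.** *We have $h\approx L$ on $K\cap B$, with equality in case (E).*

*Proof.* Fix a small $\rho$. For $0<x\le1+\rho$, the function $\tilde\Theta(\tilde bx)$ equals $(\tilde\alpha-1)\log x$ plus a bounded term. By Proposition 3.2, each of its limits as $n\to\infty$ is analytic on $(0,1+\rho]$. No limit is constant, so its derivative has finitely many zeros in $[1,1+\rho]$. By Proposition 2.1(4), for large $n$ there is therefore $x_0\in\Lambda$ with $|D\tilde\Theta(hx_0)|\ge c$.

By Lemma 4.3, $h\approx\tilde\Theta^{-1}\circ\Theta$ on $\Lambda$ near $x_0$. Some branch $\zeta$ of $F^{-l}$ takes a neighbourhood of $p$ close to $x_0$, and $h=\tilde F^l\circ h\circ\zeta$. So on $\Lambda$ near $p$, the map $h$ is negligibly close to a smooth function, and equal to one in case (E). In case (S), the number $l$, the neighbourhoods and the $C^2$ norm are uniform.

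Apply Lemma 4.2 to $X=h$ and $E=K\cap B$. Evaluating at $w$ identifies the constant with $\lambda_0$, up to a negligible error. ∎ (Lemma 4.4)

It follows that $b$ and $\tilde b$ are comparable. This is also true at doubling levels, where both are definite. Hence $C^{-n}\le\tilde s_n/s_n\le C^n$. Since both sequences decay exponentially, each is bounded by a positive power of the other. So they define the same negligible quantities, and $L$ is $s_n$-analytic.

By Lemma 3.3, $L$ is $\varepsilon$-analytic on subintervals of $B$ of length $O(b)$. From now on $\rho>0$ is a small constant, which we reduce when necessary.

Since $h$ is odd, $L(x)+L(-x)$ is negligible on $K\cap(1+\rho)J$. By (2.2) and Lemma 3.4,
$$L\approx L_0\ \text{ on }(1+\rho)J,\qquad\text{where } L_0(x)=\tfrac12\big(L(x)-L(-x)\big).\tag{4.1}$$

Next let $U\subset[0,p]$ be an entry domain of $J$. Then $\psi_U((1+\rho)J)$ lies in $B$ and has length $O(b)$. So $L\circ\psi_U-\tilde\psi_U\circ L$ is $\varepsilon$-analytic on $(1+\rho)J$. It is negligible on $K$, because $h\circ\psi_U=\tilde\psi_U\circ h$. Hence, uniformly in $U$,
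$$L\circ\psi_U\approx\tilde\psi_U\circ L\quad\text{on }J.\tag{4.2}$$

The critical point needs a separate argument, since $|x|^\alpha$ need not be analytic there.

**Lemma 4.5.** *We have $\alpha=\tilde\alpha$, and $L_0\circ F^a\approx\tilde F^a\circ L_0$ on $J$. For each integer $j\ge0$ with $j/\alpha\notin\mathbb Z$, the $j$-th Taylor coefficient of $(L_0(x)/x)^\alpha$ at $0$ is negligible.*

*Proof.* Pass to the coordinates of level $n+1$. This changes each estimate by at most a power of $\varepsilon$. Let $X$ be $L_0$ in these coordinates, and let $\Phi,\tilde\Phi$ now belong to level $n+1$. Put
$$Z=\tilde\Phi^{-1}\circ X\circ\Phi .$$
Both $X$ and $Z$ are $\varepsilon$-analytic diffeomorphisms.

By Lemma 4.4, $Z(x^\alpha)-X(x)^{\tilde\alpha}$ is negligible on the rescaled copy of $K$ in $[1,1+\rho]$. By Lemma 3.4 it is negligible on $[x_1,1]$ for each fixed $x_1>0$. Along a subsequence of levels we obtain limit diffeomorphisms with $Z(x^\alpha)=X(x)^{\tilde\alpha}$ on $(0,1]$ and $X(0)=0$. Letting $x\to0$ gives $\alpha=\tilde\alpha$.

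Let $R(x)=(X(x)/x)^\alpha$. It is $\varepsilon$-analytic, because $\hat X$ can be taken odd. The function
$$\Delta(t)=\hat Z(e^{\alpha t})-e^{\alpha t}\hat R(e^t)$$
is holomorphic and uniformly bounded on a fixed half-plane $\operatorname{Re}t<t_1+1$. It is negligible on a real segment. By (A5) it is negligible on every fixed compact subset. With $\omega=e^{2\pi i/\alpha}$,
$$\Delta(t)-\Delta(t+2\pi i/\alpha)=e^{\alpha t}\big(\hat R(\omega e^t)-\hat R(e^t)\big).\tag{4.3}$$
So $\hat R(\omega z)-\hat R(z)$ is negligible on the circle $|z|=e^{t_1}$. Its $j$-th coefficient is $\omega^j-1$ times that of $\hat R$. This proves the assertion about Taylor coefficients.

It also shows that (4.3) is negligible on the whole line $\operatorname{Re}t=t_1$. Hence, for some negligible $\eta>0$,
$$|\Delta(t_1+iy)|\le C\min\{1,\eta(1+|y|)\}\le C\sqrt{\eta(1+|y|)} .$$
Poisson's formula gives $|\Delta(t_1-d)|\le C\sqrt{\eta(1+d)}$ for $d\ge0$. This is negligible for $d\le\eta^{-1/2}$. On the range $d\ge\eta^{-1/2}$, the function $\Delta(t_1-d)$ varies by at most $C\exp(-\eta^{-1/2})$.

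Thus $Z(x^\alpha)\approx X(x)^\alpha$ on all of $[0,1]$. Apply $\tilde\Phi$. ∎ (Lemma 4.5)

*Proof of Proposition 4.1.* Set $H=L_0$ on $[0,b]$ and $H=L$ on $[(1+\rho)b,p]$. Join the two by a cut-off function at scale $b$. By (4.1) and interpolation, $H-L$ is negligible in every $C^k[0,p]$.

On $[p,F(w)]$ the functions $L$ and $\tilde F\circ H\circ\psi$ differ negligibly in every $C^k$, because $\mu\approx\tilde\mu$. Pass from the first to the second by another cut-off. Set $H=\tilde F\circ H\circ\psi$ on $[F(w),v_1]$, and extend $H$ as an odd function. Then
$$H\approx L\ \text{ on }[0,p],\qquad H\circ F\approx\tilde F\circ H\ \text{ on }[-p,p].\tag{4.4}$$

1) This follows from Lemmas 4.4 and 4.5.

2) The case $U=J$ is trivial. By symmetry we may assume $U\subset[0,p]$ or $U\subset[p,1]$. The first case is (4.2).

If $U\subset[p,v_1]$, then $U'=\psi(U)$ is an entry domain in $[0,p]$ and $\psi_U=F\circ\psi_{U'}$. Use (4.2) and (4.4).

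If $U\ni v_1$, the relevant points are $x=F^a(y)$ with $y\in J$, and $\psi_U(x)=F(y)$. By (4.4) and item 1,
$$H(Fy)\approx\tilde F(Hy)=\tilde\psi_U(\tilde F^aHy)\approx\tilde\psi_U(Hx).$$

3) Only the points $\pm v_1$ need attention. Near $v_1$ we have $H=\tilde\Phi\circ Y\circ\Phi^{-1}$, where
$$Y(y)=y\,R(y^{1/\alpha}),\qquad R(x)=(H(x)/x)^\alpha .$$
The function $R$ is bounded in every $C^k$. Let $R_j$ be its Taylor coefficients at $0$. Subtract from $Y$ the terms $R_jy^{1+j/\alpha}$ with $j\le\alpha N$ and $j/\alpha\notin\mathbb Z$, multiplied by a fixed cut-off. The result is bounded in $C^N$. By Lemma 4.5 the change is negligible.

4) Here we use the scale $s_n$. We have $X(v_i)\approx\tilde v_i$ for $i=1,2$. So $X(B)$ has definite distance to $\tilde v_1$ and $\tilde v_2$, and $X\circ\psi\approx\tilde\psi\circ X$ on $B$. By Lemma 4.2,
$$\tilde\kappa\circ X-\tilde\kappa\circ L\approx(\lambda-\lambda_0)\kappa\quad\text{on }B.$$
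The map $X$ is odd and $L(-w)\approx-L(w)$. So, up to negligible errors, the left side has opposite signs at $w$ and $-w$. But $\kappa(w)$ and $\kappa(-w)$ are both at most $-c$. Therefore $\lambda\approx\lambda_0$, and $X\approx H$ on $[0,p]$. Equation (4.4) extends this to $[p,v_1]$, and oddness extends it to $I$. ∎ (Proposition 4.1)

## 5. Proof of Theorems 1 and 2

Assume that $f$ is Diophantine and that (E) or (S) holds. Return to the original coordinates. For a primitive level $n$, let $P_n$ be the union of the intervals $\psi_W(I)$, where $W$ runs over the cycle of level $n$. Define
$$h_n=\tilde\psi_W\circ H_n\circ\psi_W^{-1}\quad\text{on }\psi_W(I).$$

Let $n<n'$ be consecutive primitive levels. Each component of $P_{n'}$ lies in a forward image of $J_{n'}$. Hence $A_f\subset P_{n'}\subset P_n$.

**Lemma 5.1.** *We have $h_{n'}-h_n=O(s_{n'}^\infty)$ on $P_{n'}$.*

*Proof.* By (D2), the scales $\varepsilon=s_{n+1}$ and $s_{n'}$ define the same negligible quantities, and $n'-n=O(\log(1/\varepsilon))$.

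For $n<k\le n'$ let $X_k$ be $H_n|J_k$ in the coordinates of level $k$. Let $\eta_k$ bound $|X_k(1)-1|$ and $|X_k\circ F-\tilde F\circ X_k|$ at that level. By Proposition 4.1(1), $\eta_{n+1}$ is negligible.

Suppose $k<n'$, so that $a_k=2$. The derivative of $\tilde F-\mathrm{id}$ is at most $-1$ on the right lap, so $|X_k(p)-\tilde p|\le\eta_k$. The map $\tilde F$ is uniformly Lipschitz, and so is $\tilde\psi$ near $[-\tilde p,\tilde p]$. Hence on $[-p,p]$
$$|X_k\circ F^2-\tilde F^2\circ X_k|\le C\eta_k,\qquad|X_k\circ\psi-\tilde\psi\circ X_k|\le C\eta_k.\tag{5.1}$$
We can therefore take $\eta_{k+1}=C\eta_k$. Since $C^{n'-n}$ is bounded by a power of $1/\varepsilon$, all the $\eta_k$ are negligible. Proposition 4.1(4) at level $n'$ now gives $H_n\approx H_{n'}$ on the interval $I$ of level $n'$.

For an interval $V$ of the cycle of level $n'$, write $\psi_V=\psi_W\circ\psi_U\circ\zeta$. Here $W$ belongs to the cycle of level $n$, $U\subset J_n$ belongs to the cycle of level $n+1$, and $\zeta$ is a composition of some of the branches $\psi$ of the intermediate doubling levels. On the interval $I$ of level $n'$, Proposition 4.1(2) and (5.1) give
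$$h_n\circ\psi_V=\tilde\psi_W H_n\psi_U\zeta\approx\tilde\psi_W\tilde\psi_U H_n\zeta\approx\tilde\psi_V H_n\approx\tilde\psi_V H_{n'}=h_{n'}\circ\psi_V .$$
All Lipschitz constants used here are bounded by powers of $1/\varepsilon$. ∎ (Lemma 5.1)

**Lemma 5.2.** *The lengths of the components of $P_n$, and the distances between them, are bounded below by a fixed power of $s_n$.*

*Proof.* The lengths are at least $cm_n$. If $a_{n-1}\ge3$, so are the distances, by (2.1).

If $a_{n-1}=2$, Proposition 2.1(1) shows that $\psi_W(I)$ has distance at least $cs_{n+1}^\alpha m_n$ to $\partial W$. Moreover $s_{n+1}\ge s_n^M$ by (D2). In both cases conclude with (D1). ∎ (Lemma 5.2)

*Proof of Theorem 1 and of sufficiency in Theorem 2.* The exponents agree by Proposition 4.1. Fix $N\ge2$, and define $u_n$ as we defined $h_n$, with $H_n^{(N)}$ in place of $H_n$.

The $C^N$ norm of $u_n$ on each component of $P_n$ is $O(m_n^{-N})$. By Lemma 5.1, $u_{n'}-u_n=O(s_{n'}^\infty)$ on $P_{n'}$. By (D1), Lemma 5.2 and interpolation, the same estimate holds in $C^{N-1}$.

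Extend $u_{n'}-u_n$ beyond each component by its Taylor polynomials at the endpoints, and cut off within a third of the distance to the next component. By Lemma 5.2, the extension has norm $O(s_{n'}^\infty)$ in $C^{N-1}(\mathbb R)$. Add all these functions to an extension of the first $u_n$. The series converges in $C^{N-1}$ to a function $u$.

On $A_f$ the partial sums equal $u_n$. They tend to $h$, because the intervals of the cycles of $g$ shrink. So $h|A_f$ has a $C^{N-1}$ extension for every $N$. Since $A_f$ is perfect, the derivatives of these extensions on $A_f$ are determined by $h$. By Whitney's theorem, $h|A_f$ has a $C^\infty$ extension.

It remains to show that the derivative does not vanish. The number $Du_n(0)$ is comparable to $\tilde s_n/s_n$, which is at least a fixed power of $s_n$. Since $Du(0)-Du_n(0)=O(s_n^\infty)$, we get $Du(0)>0$. On $A_f$,
$$Du(fx)\,Df(x)=Dg(hx)\,Du(x).$$
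So a zero of $Du$ would persist along its forward orbit. That orbit is dense in $A_f$, contradicting $Du(0)>0$. Hence $Du>0$ on $A_f$. After a modification in finitely many gaps, the extension is a diffeomorphism. ∎ (Theorem 1)

*Proof of necessity in Theorem 2.* Let $X$ be a $C^\infty$ diffeomorphism extending $h|A_f$, written in the coordinates of level $n$. The numbers $s_n$ and $\tilde s_n$ are comparable, and $X$ is $s_n$-analytic by Taylor's formula.

Fix a small $x_1>0$, less than all the ratios $b$. The function $X\circ F-\tilde F\circ X$ is $s_n$-analytic on $[v_2,-x_1]$ and on $[x_1,v_1]$. It vanishes on $A_f$, which is uniformly perfect and contains $v_1$ and $v_2$. By Lemma 3.4, its $C^1$ norm on these intervals is $O(s_n^\infty)$.

A periodic orbit of level $n$ gives an orbit of $F$ in these intervals. Its image under $X$ is an $O(s_n^\infty)$-pseudo-orbit of $\tilde F$ at definite distance from $0$. By (A4), a true orbit shadows it within $O(s_n^\infty)$. That orbit has the same itinerary, so it is the image of the original orbit under $h$. Therefore, along the orbit,
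$$\log|D\tilde F(hx)|-\log|DF(x)|=\log DX(Fx)-\log DX(x)+O(s_n^\infty).$$
Averaging gives $d_n=O(s_n^\infty)$, and so $d_n^{1/n}\to0$. ∎ (Theorem 2)

## 6. Proof of Theorem 3

We first describe one modification of $f$, in the coordinate of level $n$. Let $k=\mathrm{id}+\eta\beta_0$, where $\eta$ is small and $\beta_0$ is a fixed bump function with $\beta_0(0)=1$, supported well inside $(v_2,v_1)$. Let $k_*$ be the odd increasing diffeomorphism with $F\circ k_*=k\circ F$. It is the identity near $0$ and $\pm1$. Extend $Q=k_*\circ k^{-1}$ by the identity outside $J_n$. By Proposition 3.2, in the original coordinate,
$$\|Q-\mathrm{id}\|_{C^r}\le C_r\,\eta\,s_n^{1-r}.\tag{6.1}$$

**Lemma 6.1.** *The maps $f$ and $Q\circ f$ are conjugate and have the same multipliers. The conjugacy equals $k_*$ on $J_n$, equals $\psi_U\circ k\circ\psi_U^{-1}$ on every other entry domain $U$, and is the identity elsewhere.*

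*Proof.* On $J_n$ the conjugacy equation is $F\circ k_*=k\circ F$. On the domains with entry time one it is $Q\circ k=k_*$. Elsewhere it is immediate.

The map is unchanged near a periodic orbit that avoids $\operatorname{int}J_n$. Every other periodic orbit lies in the interior of the cycle, where the conjugacy is smooth. ∎ (Lemma 6.1)

In each interval $U\ne J_n$ of the cycle, the points $\psi_U(v_1)$, $\psi_U(v_2)$ and $\psi_U(0)$ belong to $A_f$. The conjugacy fixes the first two and moves the third by an amount comparable to $\eta|U|$. It is the identity near $f(0)$.

Apply this modification successively at levels $n_1<n_2<\cdots$, each chosen sufficiently large in terms of the previous steps. With the choices of $\eta$ below, (6.1) makes the $i$-th perturbation as small as we wish: in $C^i$ for part 1, and in $C^r$ for part 2. We start with $i=3$, so the Schwarzian derivative stays negative.

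The maps converge to a map $g$ of the required class. The composed conjugacies converge to a homeomorphism $h$, as fast as we wish. Each periodic orbit is affected by finitely many steps, so $f$ and $g$ have the same multipliers. The conjugacy built before step $i$ is smooth near $A_f$. In particular it changes $s_n$ and $m_n$ by bounded factors.

1) At step $i$ take $\eta=s_n^{\,i}$. Since (D1) fails, we can choose $n$ arbitrarily large with $m_n\le\eta^{\,i}$. Consider the three points above in the shortest interval of the cycle. The present step changes the ratio of their distances by at least $c\eta$. The earlier steps change it by $O(m_n)$, and the later ones by as little as we wish. So $h$ changes it by at least $m_n^{2/i}$. A $C^{1+\beta}$ diffeomorphism would change it by $O(m_n^{\beta/2})$. For large $i$ this is a contradiction.

2) At step $i$ take $\eta=s_n^{r-1+1/i}$, and let $U\ni f(0)=\psi_U(v_1)$. For large $n$, the earlier conjugacies are the identity on $U$. The points $x_i=\psi_U(v_2)$ and $y_i=\psi_U(0)$ lie at distance comparable to $s_n^\alpha$ from $f(0)$. If the later steps are small enough, then
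$$|h(x_i)-x_i|\le s_n^{\,i},\qquad|h(y_i)-y_i|\ge s_n^{\alpha+r-1+2/i}.$$
The first inequality forces the Taylor polynomial at $f(0)$ of any $C^\sigma$ extension to be the identity. The second then gives $\alpha\sigma\le\alpha+r-1$. ∎ (Theorem 3)

## Appendix

In (A1)–(A4), $f\in\mathcal U^3$ is infinitely renormalizable. These facts can be found in [MS, Chapters II–IV and VI] and [Ma].

**(A1) Real bounds.** There is $\tau>0$ such that, for large $n$, every branch of the first entry map to $J_n$ extends to a diffeomorphism onto $(1+\tau)J_n$.

**(A2) Koebe Lemma.** Let $Su=D^3u/Du-\frac32(D^2u/Du)^2$. A diffeomorphism $u:T\to T'$ with $Su\ge0$ does not expand the hyperbolic metrics, and $|D^2u/Du|(x)\le2/\operatorname{dist}(x,\partial T)$. This applies to inverse branches of iterates of $f$.

**(A3) Topological structure.** All periodic points other than $-1$ are repelling, there are no wandering intervals, and $A_f$ is a minimal Cantor set.

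In the principal nest, $N_0=(-p,p)$ and $N_{k+1}$ is the central domain of the first return map to $N_k$. The closures of the $N_k$ decrease to $J$. Each branch of the first entry map to $N_{k+1}$ extends diffeomorphically onto $N_k$.

At a primitive level the intervals $F^j(J)$, $0\le j<a$, are disjoint, and $\Lambda$ is a Cantor set in $(v_2,v_1)$ containing $\pm b$. The map $F|\Lambda$ is expanding and conjugate to a transitive subshift of finite type.

**(A4) Bounded type.** If the $a_n$ are bounded, then $A_f$ has bounded geometry, so it is uniformly perfect. Only finitely many subshifts occur in (A3). The renormalizations form a precompact family whose limits are infinitely renormalizable with negative Schwarzian derivative. Consequently $\Lambda$ has definite distance to $v_1$ and $v_2$. Also, orbit segments of $F$ that avoid a fixed neighbourhood of $0$ expand exponentially, uniformly in $n$.

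**(A5) Potential theory.** A compact set $E$ is *uniformly perfect* if there is $R$ such that $E$ meets $\{t\le|y-x|\le Rt\}$ whenever $x\in E$ and $Rt\le\frac12\operatorname{diam}E$. In that case $\operatorname{cap}(E\cap[x-t,x+t])\ge c(R)\,t$ for $x\in E$ and $t\le\operatorname{diam}E$ [P].

The *two-constants theorem* [R] is used in the following form. Let $\Omega$ be a plane domain, let $\Omega'\subset\Omega$ be compact, and let $E$ be a compact subset of a fixed segment in $\Omega$, with $\operatorname{cap}E\ge c$. If $u$ is holomorphic, $|u|\le1$ on $\Omega$ and $|u|\le\eta$ on $E$, then $|u|\le\eta^\nu$ on $\Omega'$. The exponent $\nu>0$ depends only on $\Omega$, $\Omega'$, the segment and $c$.

**(A6) Smooth functions.** On an interval of unit length, $\|u\|_{C^k}\le C_N\|u\|_{C^0}^{1-k/N}\|u\|_{C^N}^{k/N}$ for $k\le N$. An infinite jet on a compact set that has a $C^N$ extension for every $N$ has a $C^\infty$ extension [W].
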